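\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\Consensus}{\textsc{Consensus}}

\title{Minimal Perfect Hashing with an Additive Trade-off\\
between Space and Construction Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimal perfect hash function (MPHF) assigns the numbers $1,\dots,n$ to $n$
given keys. Storing one takes about $n\log_2 e$ bits, and the known constructions
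become slower as they approach this bound. For a relative space overhead of
$\varepsilon$, brute force methods spend time exponential in $1/\varepsilon$ on
every key. The best published trade-off, that of \Consensus{}, has construction
time $O(n/\varepsilon)$ and covers $\varepsilon\ge n^{-3/7}$.

We show that the cost of a small overhead need not be paid per key. For every
constant $\delta>0$ and all $\varepsilon\ge n^{-1+\delta}$, we construct an MPHF
of $(1+\varepsilon)\,n\log_2 e$ bits in expected time
$O(n^{\delta}(n+1/\varepsilon^2))$. Up to factors of $n^\delta$, getting within
$R\le\sqrt n$ bits of the lower bound therefore takes time $(n/R)^2$ instead of
$n^2/R$. Queries take time $O(\log n\,(\log\log n)^2)$ in the worst case. Like the
earlier trade-offs, ours assumes fully random hash functions.

The construction draws a uniformly random successful sequence of seeds in two
stages. Merging lists of $L$ partial solutions leaves only about $n/L$ bits of
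information to be communicated. A polar transform communicates these bits while
wasting only about $\sqrt{n/L}$.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ keys. A \emph{minimal perfect hash function} (MPHF) for
$S$ is a data structure that evaluates a bijection from $S$ to $\{1,\dots,n\}$. On
other keys it may answer arbitrarily, so it does not have to represent $S$. For
large universes, $n\log_2 e-O(\log n)\approx1.44n$ bits are
necessary~\cite{Meh82,FK84}. MPHFs are used in static hash tables, databases, text
indexes and genome analysis~\cite{survey}. They are judged by their space, their
construction time and their query time. This paper is about the relation between
the first two. We call the number of bits in excess of $n\log_2 e$ the
\emph{redundancy}, and its ratio to $n\log_2 e$ the \emph{overhead} $\varepsilon$.

\paragraph{Space Versus Construction Time.}
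Space efficient MPHFs cut the problem into small tasks and store, for each task,
the seed of a hash function that solves it. Storing the first successful seed
wastes a constant number of bits. Larger tasks make this waste rarer, but their
seeds are exponentially harder to find. The analysis of PHOBIC~\cite{phobic} makes
this precise for bucket placement. With buckets of average size $\lambda$ the
overhead is $O(\log\lambda/\lambda)$, and no choice of bucket sizes avoids a
construction time of $\Omega(ne^\lambda/\lambda)$. \Consensus{}~\cite{consensus}
lets consecutive tasks share their seeds and reduces the time to
$O(n/\varepsilon)$. In both cases, every key pays for a smaller $\varepsilon$.

\paragraph{Contribution.}
Our main result (Section~\ref{s:result}) is a construction whose running time is,
up to a factor $n^\delta$, the \emph{sum} of $n$ and $1/\varepsilon^2$. It applies
down to a redundancy of $n^\delta$ bits. There are three components.
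\emph{Check trees} (Section~\ref{s:trees}) write the seeds in new coordinates.
Almost all of the information ends up in coordinates that can be stored without
waste. The other coordinates have to be drawn from a distribution that depends on
the keys, which we do with a polar transform (Section~\ref{s:sampling}). Finally,
we store intermediate results of both stages at no net cost, so that queries are
fast (Section~\ref{s:queries}).

\paragraph{Model.}
We use a word RAM with words of $\Omega(\log n)$ bits. As
in~\cite{recsplit,phobic,consensus}, independent fully random hash functions can be
evaluated in constant time and occupy no space. Logarithms have base $2$, the
notation $\tO$ hides factors polylogarithmic in $n$, and $n$ is sufficiently large.
Hidden constants may depend on $\delta$.

\section{Related Work}

We discuss the results that are closest to ours and the techniques that we borrow.
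The survey~\cite{survey} covers the field as a whole.

\paragraph{Table Lookup.}
Hagerup and Tholey~\cite{HT01} obtain linear expected construction time, constant
query time and redundancy $O(n(\log\log n)^2/\log n)$ for polynomial universes.
They need no fully random hash functions. Their overhead is tied to the size of a
lookup table and cannot be made polynomially small.

\paragraph{Brute Force.}
Bucket placement~\cite{chd,phobic,phast,phastr} has the fastest queries in
practice. RecSplit~\cite{recsplit} instead splits the key set recursively, and
ShockHash~\cite{shockhash} lowers the base of the exponential cost of the last
step. We keep the recursive splitting of RecSplit, with splits into exact halves
as in~\cite{consensus}.

\paragraph{Combined Search and Encoding.}
For $\varepsilon\in[n^{-3/7},1]$, Lehmann, Sanders, Walzer and
Ziegler~\cite{consensus} achieve overhead $O(\varepsilon)$, expected construction
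time $O(n/\varepsilon)$ and expected query time $O(\log(1/\varepsilon))$. To our
knowledge this is the best published trade-off. Their \Consensus{} technique has
since been applied to compressed static functions~\cite{RZ26}. It treats each seed
as an independent trial. Our hash functions are linear in the seed, as in
retrieval data structures~\cite{DP08}. This lets us count successful seeds without
trying them.

\paragraph{Succinct Data Structures.}
In P\u{a}tra\c{s}cu's spillover representation~\cite{Pat08}, a tree vertex writes
some bits to memory and passes the rest to its parent. Check trees have this shape,
with a third group of bits that is drawn at random. Hu et al.~\cite{HLYZZ25} speed
up a linear data structure by storing it jointly with a large amount of unrelated
data. Section~\ref{s:queries} adapts this idea.

\paragraph{Polar Codes.}
Polar codes~\cite{Ari09} were applied to lossy compression by Korada and
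Urbanke~\cite{KU10}. Sriramu et al.~\cite{SBPW24} use them to communicate exact
samples, by coupling each polarized bit with a shared random bit. Our sampler
follows their design. Large random kernels are known to leave only
$N^{1/2+\delta}$ of $N$ bits unpolarized~\cite{FHMV,GRY20,WD21}. We need a version
of this fact in which $N$ is replaced by the information content of the bits, even
when that is far below one. We include a proof.

\section{An Additive Trade-off}\label{s:result}

\begin{theorem}\label{thm:main}
Let $\delta>0$ be a constant and $1\le R\le\sqrt n$. For any set of $n$ keys, an
MPHF with
\[
  n\log e+O(R\,n^{\delta})\ \text{bits}
  \qquad\text{can be constructed in expected time}\qquad
  O\big(n^{2+\delta}/R^2\big).
\]
Queries take time $O(\log n\,(\log\log n)^2)$ in the worst case. The result is
always correct. The space bound holds in expectation and with probability at least
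$1-2^{-n}$.
\end{theorem}

Applying this with $\delta/3$ and
$R=\min\{\sqrt n,\,c\,\varepsilon n^{1-\delta/3}\}$, for a small constant $c>0$,
gives the following form.

\begin{corollary}
For every constant $\delta>0$ and $\varepsilon\in[n^{-1+\delta},1]$, an MPHF with
overhead $\varepsilon$ can be constructed in expected time
$O(n^\delta(n+1/\varepsilon^2))$.
\end{corollary}

Table~\ref{tab:points} lists some points on the trade-off. The following sections
describe the data structure. All proofs are in Appendix~\ref{s:proofs}.

\begin{table}[h]
\centering
\caption{Construction time for a given redundancy. The last row omits factors
$n^\delta$ in time and redundancy. A dash marks a redundancy outside the range
of~\cite{consensus}.}
\label{tab:points}
\medskip
\begin{tabular}{lccccc}
\toprule
Redundancy & $n^{4/7}$ & $n^{1/2}$ & $n^{1/3}$ & $n^{1/4}$ & $R$\\
\midrule
\Consensus{}~\cite{consensus} & $n^{10/7}$ & -- & -- & -- & $n^2/R$\\
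Theorem~\ref{thm:main} & $n$ & $n$ & $n^{4/3}$ & $n^{3/2}$ & $n+n^2/R^2$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{What we do not prove.}
We have no matching lower bound on the construction time. Our queries do not take
constant time. Because of the factor $n^\delta$, the bound of \Consensus{} remains
better for $\varepsilon\ge n^{-\delta}$. The result is asymptotic, and we have not
implemented it.

\paragraph{Intuition: where the square comes from.}
Many seed sequences solve a given instance. Storing one of them wastes the
logarithm of their number. To save this space, we can demand that some hash bits
of the seeds, called \emph{checks}, take values that the query algorithm already
knows. Suppose we impose checks bottom-up in a tree, so that about $L$ partial
solutions survive at each vertex. This takes time $nL$. The number of survivors
depends on the value of the check and fluctuates by a factor $1\pm1/\sqrt L$.
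Prescribing a value blindly loses about $1/L$ bits per vertex. The total is $n/L$,
as in the trade-off of \Consensus{}.

Nothing is lost if each check value is instead drawn with probability proportional
to its number of survivors. These values must then be communicated to the query
algorithm. They are nearly uniform, and together they carry only about $n/L$ bits
of information on the keys. A polar transform communicates a sample with $\mu$
bits of information at an extra cost of about $\sqrt\mu$. The redundancy becomes
$\sqrt{n/L}$, while the time remains $nL$.

\paragraph{Parameters.}
We may assume $\delta\le3/4$. Set $\eta=\delta/3$ and $w=\lceil6\log n\rceil$. Let
\begin{itemize}
\item $L$ be the least power of two with $L\ge n^{1+2\eta}/R^2$, so that
      $n^{2\eta}\le L\le2n^{3/2}$,
\item $B$ be the greatest power of two with $B\le L/\log^3n$,
\item $Q$ be the least power of two with $Q\ge\log^4n$,
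\item $\Lambda=O(\log n/\log\log n)$ be the least integer with $\Lambda!\ge n^3$.
\end{itemize}

\section{Splitting with Check Trees}\label{s:trees}

The data structure consists of \emph{levels}. A level receives $m\ge n^\eta$ keys,
divided into $m/k\ge Q$ \emph{parts} of exactly $k=2^\kappa\ge2$ keys each, where
$m$ is a power of two. It has to split every part into two equal halves. A random
split of a part succeeds with probability
\[
  p_k=\binom{k}{k/2}2^{-k}\in\Big[\frac1{\sqrt{2k}},\frac1{\sqrt k}\Big],
\]
so we aim for $(m/k)\log(1/p_k)$ bits. Each level uses its own hash functions.

\subsection{Linear Seeds}

Every part has $k$ buckets. A key $x$ is hashed to a bucket $\beta(x)$ of its part
and to a fingerprint $f(x)\in\F_2^w$. Every bucket $\beta$ has a seed
$z_\beta\in\F_2^w$, and $x$ goes to the half $\langle f(x),z_{\beta(x)}\rangle$. A
\emph{solution} is a vector $z$ of seeds that splits all parts evenly.

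A bucket is \emph{good} if it has at most $\Lambda$ keys and their fingerprints are
linearly independent. This fails with probability at most
$1/\Lambda!+2^{\Lambda-w}\le2n^{-3}$. We condition on all buckets being good.
Uniform seeds then send the keys to independent uniform halves. In particular,
there are exactly $p_k^{m/k}2^{mw}$ solutions.

\subsection{Check Trees}

We cover the buckets by complete binary trees. Each tree spans $\min\{B,m/k\}$
parts. Its leaves, at height $0$, are the buckets, and its vertices at height
$\kappa$ are the parts. A vertex is \emph{inner} if its height is at most $\kappa$
and \emph{outer} otherwise.

A vertex $v$ at height $h$ turns its \emph{input} into a \emph{check word} $g_v$ of
$c_h$ bits, a \emph{memory word} $u_v$ of $b_h$ bits and a \emph{state} $s_v$ of
$a_h$ bits. The input of a leaf is its seed. The input of any other vertex is the
pair of states of its children. The input has $d=c_h+b_h+a_h$ bits and we set
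\begin{equation}\label{eq:vertex}
  (g_v,u_v,s_v)=\omega_v\cdot\mathrm{input}+o_v\qquad\text{in }\F_{2^d}.
\end{equation}
The \emph{multiplier} $\omega_v\ne0$ and the \emph{offset} $o_v$ are uniformly
random and independent. Since~\eqref{eq:vertex} is invertible, the seed vectors
correspond bijectively to the choices of all check words, all memory words and the
states of the roots.

\paragraph{Word lengths.}
For inner vertices we set $b_h=0$ and $a_h=\log L+\lceil h/2\rceil$, which
determines $c_h$. For $h\ge\kappa$, consider the seed vectors below a vertex at
height $h$ that split all of its parts evenly. Let $\nu_h$ be their number divided
by $2^G$, where $G$ is the number of check bits in the subtree. This is the average
number of partial solutions that agree with given check words. We have
\[
  \nu_\kappa=p_k2^{a_\kappa}\in[L/2,2L]
  \qquad\text{and}\qquad
  \nu_h=\nu_{h-1}^2\,2^{-c_h}\quad\text{for }h>\kappa.
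\]
For outer vertices we choose $c_h$ such that again $\nu_h\in[L/2,2L]$. We set
$a_h=\min\{w,\,2a_{h-1}-c_h\}$, which determines $b_h$. Once $a_h$ reaches $w$ it
stays there, and before that there are no memory bits. In both cases
$\nu_h\le2^{a_h}$, so all lengths are nonnegative.

\subsection{Layers}

Let $\cH$ consist of all bucket indices, fingerprints, multipliers and offsets of
the level. In the \emph{ideal distribution}, $z$ is a uniformly random solution
given $\cH$. We reveal its check words and root states in the following order, many
bits at a time.
\begin{enumerate}
\item Traverse the inner vertices of all parts simultaneously, in post-order. Each
      step reveals the next check bit in every part.
\item Go through the outer heights in increasing order. Each step reveals the next
      check bit of every vertex at that height.
\item Each remaining step reveals the next state bit of every root.
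\end{enumerate}
The bits of one step belong to disjoint subtrees of the same shape, each made of
whole parts, and no earlier bit involves two of these subtrees. Hence every step is
a layer in the following sense, where $Y_i$ consists of the hash values and the
earlier bits in the $i$th subtree.

\begin{definition}
A \emph{layer} is a sequence of $N\le n$ independent and identically distributed
pairs $(X_i,Y_i)$, where $X_i$ is a bit and $N$ is a power of two. Its
\emph{weight} is $\mu=N(1-H(X_1\mid Y_1))$. To \emph{sample} the layer means to
draw the $X_i$ given the $Y_i$.
\end{definition}

The next proposition says that the level would have optimal size if each layer
could be stored in $\mu$ bits, and that the weights are small.

\begin{proposition}\label{prop:tree}
The following holds in the ideal distribution, with sums ranging over the layers.
\begin{enumerate}[(i)]
\item The number of memory bits plus $\sum\mu$ is at most $(m/k)\log(1/p_k)+1$.
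\item Every layer of check bits has $\mu/N=O(\log^3n/L)$.
\item $\sum\sqrt\mu=\tO(1+\sqrt{m/L})$.
\item The probabilities $\Pr[X_i=1\mid Y_i]$ for all layers, and in the end a
      solution that agrees with the revealed bits, can be computed with
      $mL\cdot n^{o(1)}$ arithmetic operations in expectation.
\end{enumerate}
\end{proposition}

\section{Sampling the Checks}\label{s:sampling}

\subsection{Polarization}

Let $\ell$ be a sufficiently large constant power of two. We cut a layer into fewer
than $\ell$ equal pieces whose size is a power of $\ell$, and run the following
procedure \Sample{} on each. It receives the probabilities of $N$ independent bits
and returns a sample.
\begin{itemize}
\item If $N=1$, let $P$ be the distribution of the bit and let $o$ be a uniformly
      random \emph{offset} bit. Return $X=o$ with probability $\min\{1,2P(o)\}$ and
      $X=1-o$ otherwise. Append $X\oplus o$ to the \emph{correction string}.
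\item If $N>1$, divide the bits into vectors $X\in\F_2^\ell$. For each of them take
      a uniformly random invertible matrix $K$ and a uniformly random \emph{offset}
      $o\in\F_2^\ell$, and let $U=KX+o$. For $j=1,\dots,\ell$, compute for each
      vector the distribution of $U_j$ given $U_1,\dots,U_{j-1}$, and draw these
      $N/\ell$ bits by one recursive call. Return the vectors $K^{-1}(U-o)$.
\end{itemize}
The matrices and offsets come from hash functions. The output is therefore
determined by the correction string, which has one bit for each bit of the layer.
This string is very compressible.

\begin{proposition}\label{prop:sample}
\Sample{} samples a layer of weight $\mu$ exactly, using $O(N\log n)$ arithmetic
operations. There is a set $F$ of positions, which depends only on the distribution
of the layer, such that
\begin{enumerate}[(i)]
\item $|F|\le\mu+O(n^\eta\sqrt\mu)$,
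\item $F$ is a union of $O(n^\eta\sqrt\mu)$ intervals, and
\item the correction string has $O(n^\eta\sqrt\mu)$ ones outside of $F$ in
      expectation.
\end{enumerate}
\end{proposition}

These bounds tend to zero with $\mu$. We depend on this, because a level with large
parts has far more than $R$ layers.

\subsection{Batching}

Fast queries will require that only $o(m/\log^2n)$ bits of a level pass through
\Sample{}. Check bits are so close to uniform that many of them can be generated
from a few. Let $t=\lceil6/\eta\rceil$ and $q=t\log Q=O(\log\log n)$. Let $V$ be the
binary $Q\times q$ matrix whose rows are the vectors
$(1,\xi,\dots,\xi^{t-1})$ for $\xi\in\F_Q$, written out in bits. Any $t$ rows are
linearly independent, as in the standard construction of $t$-wise independent
bits~\cite{ABI86}.

We \emph{batch} every layer of check bits with $N\ge Q$ as follows. Divide the bits
into batches $X\in\F_2^Q$. For a batch with conditional distribution $P$, obtain a
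uniform vector $r\in\F_2^Q$ from a hash function. Draw $\sigma\in\F_2^q$ with
probability proportional to $P(r+V\sigma)$ and set $X=r+V\sigma$. The vectors
$\sigma$ are drawn bit by bit, with one use of \Sample{} for the $j$th bits of all
batches.

\begin{proposition}\label{prop:batch}
Suppose that $\mu/N=O(\log^3n/L)$. After a change of the joint distribution of the
$Y_i$ and the vectors $r$ by at most $Nn^{-3}$ in total variation, batching samples
the layer exactly, and the bits of the vectors $\sigma$ form $q$ layers of total
weight at most $\mu$.
\end{proposition}

All other layers are passed to \Sample{} directly.

\section{Fast Queries at No Extra Space}\label{s:queries}

\paragraph{Groups.}
Let $m_*$ be the least power of two with $m_*\ge n^\eta$. Write $n=n'm_*+m_0$ with
$0\le m_0<m_*$, and $n'=2^j-1+n''$ with $0\le n''<2^j$. We sort the keys by a hash
value in $\{1,\dots,n^3\}$. The first $m_0$ keys are handled by storing their hash
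values. The others are cut into $O(\log n)$ \emph{groups}: one of size $2^im_*$ for
every $0\le i<j$, and a second one if bit $i$ of $n''$ is set. We order the groups
by size, so each is at most twice as large as its predecessor.

A group of size $m$ is cut further into $Q$ equal parts. We store the hash values at
all these cuts. The group then goes through levels with $k=m/Q,\,m/(2Q),\dots,2$.
The part in which a key starts and the halves to which it is sent determine its
position in $\{1,\dots,n\}$. The groups are built one after the other.

\paragraph{What is stored.}
The memory words and correction strings determine all seeds, but decoding them
would be slow. Call a vertex \emph{low} if its height is at most $\log Q$ and
\emph{high} otherwise. All roots are high. We store
\begin{enumerate}[(a)]
\item the memory word of every low vertex,
\item the entire input of every high vertex,
\item the bits returned by every call of \Sample{}, including recursive calls, and
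\item the concatenation of all correction strings, in compressed form.
\end{enumerate}
Any check word can be read from (c), using $r+V\sigma$ if it was batched. To find a
seed, a query starts at the lowest high ancestor of the bucket and
inverts~\eqref{eq:vertex} at $O(\log\log n)$ vertices.

\paragraph{Getting the space back.}
Items (b) and (c) are much larger than the redundancy we can afford. However, they
allow us to recompute offsets. At a high vertex we know the input, the check word
and the state, so~\eqref{eq:vertex} yields $c_h+a_h$ bits of $o_v$. This is exactly
the amount by which the input is longer than the memory word. In \Sample{}, an
offset equals $U-KX$, or the sum of $X$ and a correction bit if $N=1$. This is
exactly one offset bit for each stored bit. We call all these offset bits
\emph{carriers}.

We now define each carrier to be a hash bit plus a bit of \emph{payload}. The
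payload is fixed before the group is built, so the offsets are still uniform and
independent. It can be recovered by recomputing the carrier and subtracting the
hash bit. As payload we use bits of item (a) from the last level of the previous
group, and we remove them from there. The first group has an all-zero payload.
Recovering payload only reads items (b), (c) and (d), so a query makes at most one
detour to another group.

\section{Conclusion and Future Work}

Up to factors $n^\delta$, an MPHF with overhead $\varepsilon$ can be built in time
$n+1/\varepsilon^2$. Construction thus stays almost linear until the redundancy
reaches $\sqrt n$. Beyond that point it is faster than $n^2/R$ by a factor of $R$.

The main open question is whether a redundancy of $n^\delta$ is possible in almost
linear time. In our framework, a sampler that wastes $\mu^\alpha$ bits for some
$\alpha<1/2$ would be a first step. It would also be interesting to obtain the whole
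trade-off with constant query time or without fully random hash functions.

\appendix
\section{Full Proofs}\label{s:proofs}

We use three standard facts. For a distribution $P$ on $\F_2^d$, write
$\hat P(\alpha)=\E_{z\sim P}(-1)^{\langle\alpha,z\rangle}$.
\begin{enumerate}[(F1)]
\item If $z\sim P$ and $g$ is an affine map onto $\F_2^G$, then
\[
  2^{G-H(g(z))}\ \le\ 2^G\sum_\gamma\Pr[g(z)=\gamma]^2\ =\ \sum_\alpha\hat P(\alpha)^2,
\]
where $\alpha$ ranges over the row space of the linear part of $g$. This follows
from Jensen's inequality and Parseval's identity.
\item Let $\omega$ be a uniformly random nonzero element of $\F_{2^d}$. For
$x\ne x'$, the products $\omega x$ and $\omega x'$ agree in $j$ given bits with
probability at most $2^{-j}$. For a nonzero $\F_2$-linear form $\alpha$, the form
$y\mapsto\alpha(\omega^{-1}y)$ is uniform among the nonzero forms. It therefore
vanishes on a given subspace of dimension $j$ with probability at most $2^{-j}$.
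\item If $X$ is a bit, $p=\Pr[X=1\mid Y]$ and $H=H(X\mid Y)$, then
$\E(2p-1)^2\le2(1-H)$ and $\E\min\{p,1-p\}\le H/2$.
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:tree}}

For a vertex $v$ at height $h\ge\kappa$, the \emph{list} of $v$ consists of the seed
vectors below $v$ that split its parts evenly and have the same check words as $z$
throughout the subtree of $v$. Let $Z_v\ge1$ be the length of the list. Let
$M_v\ge1$ be the number of its entries that also have the same state $s_v$ as $z$.
Given $\cH$ and the check words of the subtree, the restriction of $z$ to the subtree
is uniform on the list.

A value of the $G$ check bits of the subtree whose list has length $Z$ occurs with
probability $Z/(2^G\nu_h)$. Summing over these values gives
\begin{equation}\label{eq:inverse}
  \E[1/Z_v]\le1/\nu_h .
\end{equation}
We write $\rho_h=\E Z_v/\nu_h$ and $\tau_h=\E M_v$.

\begin{lemma}\label{lem:inner}
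We have $\rho_\kappa\le1+\log^3n/L$. The $G$ check bits $g$ of a part satisfy
$G-H(g\mid\cH)\le\log\rho_\kappa$.
\end{lemma}

\begin{proof}
Fix the buckets and fingerprints of a part, and let $P$ be uniform on the seed
vectors that split it evenly. We have
$\rho_\kappa=\E\big[2^G\sum_\gamma\Pr[g=\gamma\mid\cH]^2\big]$. By (F1) and Jensen's
inequality the second claim follows. For the first we must bound
\[
  \sum_\alpha\hat P(\alpha)^2\,\pi(\alpha),
\]
where $\pi(\alpha)$ is the probability, over the multipliers, that $\alpha$ lies in
the row space of $g$. Offsets do not affect the row space, so we set them to zero.

\emph{Bounding $\pi$.} For an inner vertex $v$ at height $h$, let $C_v$ be the space
of seed vectors below $v$ whose check words in the subtree all vanish. The state maps
$C_v$ isomorphically to $\F_2^{a_h}$. Let $\pi_v$ be the probability that $\alpha$
vanishes on $C_v$. At height $\kappa$ this is $\pi(\alpha)$. If $v$ has children $l$
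and $r$ and $\alpha$ does not vanish on $C_l\times C_r$, then by (F2) it vanishes on
$C_v$ with probability at most $2^{-a_h}$. Hence
\[
  \pi_v\le\pi_l\pi_r+\frac1{L\,2^{h/2}}.
\]
Suppose that $\alpha$ is nonzero on exactly $j\ge1$ buckets below $v$. We claim that
$\pi_v\le(h+1)/(L\sqrt j)$. For a leaf this is (F2). In the inductive step, the second
summand is at most $1/(L\sqrt j)$ because $j\le2^h$. If all $j$ buckets lie below one
child, the first summand is at most $h/(L\sqrt j)$. Otherwise $j=j_l+j_r$ with
$j_lj_r\ge j/2$, and the first summand is at most
$\sqrt2h^2/(L^2\sqrt j)\le h/(L\sqrt j)$. This proves the claim.

\emph{Bounding $\hat P$.} Whether $z$ splits the part evenly depends only on the $k$
linearly independent forms $\langle f(x),z_{\beta(x)}\rangle$. So $\hat P(\alpha)=0$
unless $\alpha$ is the sum of these forms over a set $A$ of keys. In that case
$\hat P(\alpha)=\E\prod_{x\in A}y_x$, where $y$ is a uniformly random vector of $k$
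signs with sum zero. By symmetry, this is the coefficient of $\xi^{|A|}$ in
$(1-\xi^2)^{k/2}$ divided by $\binom k{|A|}$. It vanishes for odd $|A|$. The sum of
$\hat P(\alpha)^2$ over all $A$ with $|A|=2i$ is
\[
  \binom{k/2}{i}^2\Big/\binom k{2i}=\frac{p_{2i}\,p_{k-2i}}{p_k},
  \qquad\text{where }p_0=1.
\]
Such a set meets at least $2i/\Lambda$ buckets, and $\alpha$ is nonzero on each of
them. Therefore
\[
  \rho_\kappa-1
  \le\frac{(\kappa+1)\sqrt\Lambda}{L}\sum_{i=1}^{k/2}\frac{p_{2i}\,p_{k-2i}}{p_k\sqrt{2i}}
  =O\Big(\frac{\kappa\sqrt\Lambda}{L}\sum_{i=1}^{k/2}\frac{\sqrt k}{i\sqrt{k/2-i+1}}\Big).
\]
In the last sum, the terms with $i\le k/4$ contribute $O(\log k)$ and the others
$O(1)$. The total is $O(\log^{2.5}n/L)$.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $v$ be an outer vertex at height $h$. Then $\E Z_v=O(L)$ and
$\E M_v=1+O(n^{-3})$. Given $\cH$ and the check words below $v$, the entropy of $g_v$
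is at least $c_h-O(1/L)$.
\end{lemma}

\begin{proof}
The subtrees of the children $l$ and $r$ are independent of each other and of
$\omega_v$. Of the $Z_lZ_r$ pairs of list entries, $M_lM_r$ give $v$ the same input as
$z$ does. Any other pair gives the same check word with probability at most
$2^{-c_h}$. It gives the same check word and state with probability at most
$2^{-c_h-w}$, because either $a_h=w$, or $b_h=0$ and the event is impossible. Hence
\[
  \rho_h\le\rho_{h-1}^2+\tau_{h-1}^2/\nu_h,
  \qquad
  \tau_h\le\tau_{h-1}^2+2^{-w}\nu_h\,\rho_{h-1}^2,
  \qquad \tau_\kappa=1.
\]
Both $1/\nu_h$ and $2^{-w}\nu_h$ are at most $2/L$. So
$\psi_h=(1+2/L)\max\{\rho_h,\tau_h\}$ satisfies $\psi_h\le\psi_{h-1}^2$. A tree spans
at most $B\le L/\log^3n$ parts, and Lemma~\ref{lem:inner} gives
$\psi_h\le\psi_\kappa^B\le e^2$. This proves $\E Z_v=O(L)$. Substituting back, we get
$\tau_h\le\tau_{h-1}^2(1+O(L2^{-w}))$ and thus
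$\tau_h\le(1+O(L2^{-w}))^B=1+O(n^{-3})$.

The conditional probability of the value taken by $g_v$ is $Z_v/(Z_lZ_r)$.
By~\eqref{eq:inverse},
\[
  \E[M_l/Z_l]\le\E[1/Z_l]+\E[M_l-1]\le2/\nu_{h-1},
\]
and likewise for $r$. By Jensen's inequality, the entropy falls short of $c_h$ by
\[
  \E\log\frac{2^{c_h}Z_v}{Z_lZ_r}
  \le\log\Big(1+2^{c_h}\,\E\frac{M_l}{Z_l}\,\E\frac{M_r}{Z_r}\Big)
  \le\log\Big(1+\frac4{\nu_h}\Big)=O(1/L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
(i) The memory bits and the revealed bits number $mw$ together. By the chain rule,
$\sum\mu$ is the number of revealed bits minus their entropy given $\cH$. That entropy
equals
\[
  H(z\mid\cH)-H(z\mid\cH,\text{revealed bits})
  =mw-\frac mk\log\frac1{p_k}-\sum_{\text{roots }v}\E\log M_v .
\]
The last sum is at most $1$ by Lemma~\ref{lem:outer}.

(ii) The values $\mu/N$ are nonnegative. By the chain rule and the two lemmas, they
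sum to $O(\log^3n/L)$ over all inner layers, and to $O(1/L)$ over the layers of one
outer height.

(iii) There are at most $kw$ inner layers, of total weight $(m/k)\cdot O(\log^3n/L)$.
There are $O(\log^2n)$ other layers, of total weight at most $O(m/L)+w(1+m/B)$. Apply
the Cauchy--Schwarz inequality to the two kinds separately.

(iv) We begin with the inner layers. The \emph{imbalance} of a set of keys is the
difference between the numbers sent to the two halves. Let $W$ be the probability that
a part has imbalance zero when its seeds are uniform subject only to the check bits
fixed so far. Let $W_0$ and $W_1$ be this quantity after fixing the next bit to $0$ or
$1$. Under uniform seeds that bit is uniform, so the probability we need is
$W_1/(W_0+W_1)$.

When the traversal enters a vertex $v$ at height $h$, we compute the probability
$A_v(d)$ that the keys of the part outside of $v$ have imbalance $d$, for all
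$|d|\le D:=\Lambda2^h$. When it leaves $v$, we tabulate for each of the $2^{a_h}$
states the imbalance of the keys below $v$. The top vertex has $A_v(0)=1$. For a left
child, we convolve $A_v$ with the binomial distribution of the imbalance of the right
child. For a right child, we convolve $A_v$ with the distribution of the values in the
table of the left child. Each convolution takes $\tO(D)$ operations. To obtain $W$
while the check word of $v$ is being revealed, it remains to find the distribution of
the imbalance below $v$.

At a leaf, we go through the at most $2^\Lambda=n^{o(1)}$ ways of splitting its keys
and count the matching seeds by Gaussian elimination. At any other vertex, the pair of
child states is uniform subject to the known bits of $g_v$. These form a linear system
$\Phi_ls_l=\Phi_rs_r+\gamma$. We sort the entries of the two tables into classes by the
value of their side of the system. A class with $x$ left and $y$ right entries
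contributes the convolution of two histograms. Computed directly or by the fast Fourier
transform, whichever is cheaper, it costs
\[
  O(x+y)+\tO(\min\{xy,D\})=\tO\big((x+y)\sqrt D\big).
\]
Over all classes and check bits this is $\tO(2^{a_h}\sqrt D)=\tO(L2^h)$. Since there
are $m/2^h$ vertices at height $h$, each height costs $\tO(mL)$.

The list of a part consists of the states with imbalance zero. At an outer vertex, we
count the pairs of list entries that agree with a prefix of $g_v$ by sorting into
classes as before. When $g_v$ is complete, we write down the matching pairs, each as a
state and two pointers. This costs $\tO(Z_l+Z_r+Z_v)$, which is $\tO(L)$ in expectation.
The probabilities for the state of a root are obtained by filtering its list. Following
the pointers of any remaining entry yields a solution.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sample}}

Let $\varphi(H)=\sqrt{\min\{H,1-H\}}$. We first analyze one step of the recursion.

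\begin{lemma}[Kernel Lemma]\label{lem:kernel}
Let $(X_i,Y_i)$, $1\le i\le\ell$, be independent and identically distributed, with
$H=H(X_1\mid Y_1)$. Let $K$ be an independent uniformly random invertible matrix,
$U=KX$ and $H_j=H(U_j\mid U_1,\dots,U_{j-1},Y,K)$. Then $\sum_jH_j=\ell H$, and for an
absolute constant $C$ and all large powers of two $\ell$,
\[
  \sum_{j=1}^\ell\varphi(H_j)\le C\sqrt\ell\,\log^2\ell\cdot\varphi(H).
\]
\end{lemma}

\begin{proof}
All constants in this proof are absolute. The first claim is the chain rule. The rows
of $K$ are exchangeable, so $H_1\ge\dots\ge H_\ell$. Let $P$ be the distribution of $X$
given $Y$. Then $\iota=-\log P(X)$ is a sum of $\ell$ independent terms $\iota_i$, each
with mean $H$. Let $W_j$ be the total probability under $P$ of the vectors $x$ for which
$Kx$ and $KX$ agree in the first $j$ bits. Any fixed $x\ne X$ has this property with
probability at most $2^{-j}$. By Jensen's inequality,
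\begin{align*}
  \Delta_j&:=\sum_{i\le j}(1-H_i)=\E\log(2^jW_j)\le\E\log(1+2^{j-\iota}),\\
  \Gamma_j&:=\sum_{i>j}H_i=\E\log(W_j/P(X))\le\E\log(1+2^{\iota-j}).
\end{align*}
Let $\theta=\min\{H,1-H\}$. We distinguish three cases.

\emph{Case 1: $\theta\ge1/\ell$.} Set $s^2=\ell\theta\log\ell\ge1$. We claim that
$\operatorname{Var}\iota=O(s^2)$. If $H\ge1/2$, then $\E(\iota_1-1)^2=O(1-H)$ by (F3),
because $p\log^2(2p)+(1-p)\log^2(2-2p)=O((2p-1)^2)$ on $[0,1]$. If $H<1/2$, put
$b=2\log\ell$. Given $Y_1$, at most one value of $X_1$ has $\iota_1>b$, and
$x^22^{-x}$ decreases for $x\ge3$. Hence $\E\iota_1^2\le bH+b^22^{-b}=O(H\log\ell)$.
This proves the claim.

For $d\ge1$ and real $x$ we have $\log(1+2^{x-d})\le2\cdot2^{-d/2}+6x^2/d$, as one
sees by comparing $x$ with $d/2$. It follows that $\Delta_j=O(s^2/d)$ for
$j\le\ell H-d$ and $\Gamma_j=O(s^2/d)$ for $j\ge\ell H+d$. Now consider an index $i$
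with $d:=\lfloor|i-\ell H|/2\rfloor\ge1$. By monotonicity,
$1-H_i\le\Delta_{i+d}/d$ if $i<\ell H$, and $H_i\le\Gamma_{i-d}/d$ if $i>\ell H$. In
both cases $\varphi(H_i)=O(s/d)$. At most four indices remain. The sum is
$O(s\log\ell)=O(\sqrt{\ell\theta}\,\log^{1.5}\ell)$.

\emph{Case 2: $1-H<1/\ell$.} By (F3),
$\E\sum_{\alpha\ne0}\hat P(\alpha)^2\le(1+2\theta)^\ell-1=O(\ell\theta)$. A fixed
$\alpha\ne0$ lies in the span of the first $j$ rows of $K$ with probability at most
$2^{j-\ell}$. By (F1), $1-H_j\le\Delta_j=O(2^{j-\ell}\ell\theta)$. The square roots sum
to $O(\sqrt{\ell\theta})$.

\emph{Case 3: $H<1/\ell$.} Call $i$ an \emph{error} if $X_i$ differs from its more
likely value given $Y_i$, with ties broken arbitrarily. Errors are independent and have
probability at most $H/2$. Let $b=\log\ell$, let $\cN$ be the set of vectors with at most
$b$ errors, and let $J=\lceil\log(\ell\,|\cN|)\rceil=O(\log^2\ell)$. The variable
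$\log(W_J/P(X))$ is at most $\iota$. We bound its expectation on three events that cover
all outcomes.
\begin{itemize}
\item $X\notin\cN$. For every $i$ there are then at least $b$ errors other than $i$. This
is independent of $\iota_i$ and has probability at most $(\ell H/2)^b\le1/\ell$. The
contribution is at most $\ell H/\ell=H$.
\item Some $x\in\cN\setminus\{X\}$ is counted in $W_J$. Given $X$ and $Y$, this has
probability at most $|\cN|2^{-J}\le1/\ell$. The contribution is again at most $H$.
\item Neither occurs. Then $\log(W_J/P(X))\le2W'/P(X)$, where $W'$ is the part of $W_J$
that comes from outside of $\cN$. Summing over $X\in\cN$, the contribution is at most
$2|\cN|2^{-J}\Pr[X\notin\cN]\le(2/\ell)(\ell H/2)=H$.
\end{itemize}
So $\Gamma_J\le3H$. By the Cauchy--Schwarz inequality,
$\sum_j\sqrt{H_j}\le\sqrt{J\ell H}+\sqrt{3\ell H}=O(\sqrt{\ell\theta}\,\log\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
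Choose $\ell$ such that $C\log^2\ell\le\ell^\eta$. Cutting the layer into pieces only
affects constants, so let $N=\ell^d$.

A call with one bit returns a value $x$ with $P(x)\le1/2$ with probability
$\frac12\cdot2P(x)$. So it is exact, and its correction bit is one with probability
$|P(1)-1/2|$. By induction every call is exact. Each recursive call receives a layer,
in which the side information of $U_j$ consists of the $Y_i$ of its vector, $K$, $o$ and
$U_1,\dots,U_{j-1}$. The offset does not change any entropy. Each depth of the recursion
costs $O(N)$ operations.

For a call $c$, let $H_c$ be the conditional entropy of one of its bits. It is the
average of the entropies of the leaf calls below it. By Lemma~\ref{lem:kernel}, the sum
of $\varphi(H_c)$ over the calls at depth $i$ is at most
$\ell^{i(1/2+\eta)}\sqrt{\mu/N}$. Equivalently,
\begin{equation}\label{eq:depth}
  \sum_{c\text{ at depth }i}\sqrt{\ell^{d-i}}\;\varphi(H_c)\le\ell^{i\eta}\sqrt\mu .
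\end{equation}
Let $F$ be the set of leaf calls with $H_c<1/2$.

(i) We have $|F|=\sum_{c\in F}(1-H_c)+\sum_{c\in F}H_c$. The first sum is at most
$\mu$. The second is at most $n^\eta\sqrt\mu$ by~\eqref{eq:depth} with $i=d$.

(ii) Say that a call is \emph{mixed} if it has leaves both inside and outside of $F$. A
mixed call at depth $i$ has $\ell^{d-i}\min\{H_c,1-H_c\}\ge1/2$. By~\eqref{eq:depth},
there are $O(n^\eta\sqrt\mu)$ mixed calls. A maximal subtree with all leaves in $F$ either
hangs below a mixed call or is the whole tree, and in the latter case $\mu>1/2$. The leaves
of a subtree form an interval.

(iii) By (F3), a leaf $c\notin F$ produces a one with probability at most
$\sqrt{1-H_c}=\varphi(H_c)$. Apply~\eqref{eq:depth} with $i=d$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:batch}}

Consider one batch with side information $Y$ and let $H=1-\mu/N$. In the changed
distribution we draw $X\sim P$ and an independent uniform $\sigma$, and we set
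$r=X+V\sigma$. Given $Y$ and $r$, the vector $\sigma$ then has probability proportional
to $P(r+V\sigma)$. So if $r$ has this distribution, batching produces $X\sim P$. The
batches are independent and identically distributed, so the bits of the vectors $\sigma$
form layers. Each batch contributes
\[
  q-H(\sigma\mid r,Y)=H(r\mid Y)-H(r\mid\sigma,Y)\le Q-QH
\]
to their total weight, which is therefore at most $\mu$.

It remains to compare $r$ with a uniform vector. Given $Y$, the Fourier coefficient of
$r$ at $\alpha$ is $\hat P(\alpha)$ if $\alpha^{\mathsf T}V=0$ and zero otherwise. A nonzero
$\alpha$ with $\alpha^{\mathsf T}V=0$ has more than $t$ ones. Also, $2Q(1-H)\le n^{-\eta}$
because $L\ge n^{2\eta}$. By (F3), the expected sum of the squared coefficients at
$\alpha\ne0$ is at most
\[
  \sum_{j>t}\big(2Q(1-H)\big)^j\le n^{-\eta t}\le n^{-6}.
\]
By Parseval's identity and the Cauchy--Schwarz inequality, the total variation distance is
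at most $n^{-3}$ per batch. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We first analyze an \emph{ideal run}. In it, the initial hash values are distinct, the hash
values of every level are conditioned on all buckets being good, the vectors $r$ are
distributed as in Proposition~\ref{prop:batch}, and arithmetic is exact. All layers are then
sampled exactly, so Proposition~\ref{prop:tree} applies to every level.

\paragraph{There is enough payload.}
A level of a group of size $m$ has fewer than $m/Q$ high vertices, with at most $2w$ carriers
each. It passes at most $mwq/Q$ bits to \Sample{} for batched layers and $\tO(1+m/B)$ bits for
the other layers. Each of these bits causes $O(\log n)$ carriers. Over all levels, the group has
\[
  O(m\log^3n\,\log\log n\,/\,Q)+\tO(1+m/B)=o(m)
\]
carriers. In the last level of the previous group we have $p_k=1/2$. If a subtree of height
$h=\log Q$ has $b$ memory bits, then $1\le\nu_h=2^{-Q/2}\,2^{a_h+b}$, so $b\ge Q/2-w\ge Q/4$.
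The previous group has at least $m/2$ keys and thus supplies at least $m/8$ bits.

\paragraph{Space.}
We store the concatenated correction string as a sorted list of intervals that cover its ones.
Each interval takes its contents and a header of $D=O(\log n)$ bits, which gives its position in
the string and in memory. The cheapest cover joins two consecutive ones exactly if at most $D$
zeros separate them. It can be found without knowing the sets $F$, and it costs no more than
covering these sets and the ones outside of them.

By Proposition~\ref{prop:batch}, batching does not increase $\sum\mu$, and it increases
$\sum\sqrt\mu$ by a factor of at most $\sqrt q$. By Propositions~\ref{prop:tree}
and~\ref{prop:sample}, the memory bits of a level and the cover of its sets $F$ take at most
\[
  \frac mk\log\frac1{p_k}+\tO\big(n^\eta(1+\sqrt{n/L})\big)
  =\frac mk\log\frac1{p_k}+\tO(n^\eta R)
\]
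bits. The ones outside of the sets $F$ cost $\tO(n^\eta R)$ bits in expectation. For a group with
initial part size $k_0=m/Q$, the main terms telescope to
$Q\log(k_0^{k_0}/k_0!)\le m\log e$. There are $O(\log^2n)$ levels in total.

Beyond the memory bits, items (a) to (c) take one bit per carrier. In every group but the first,
as many bits are removed from the previous group. The carriers of the first group, the first
$m_0$ keys and the cuts take $\tO(n^\eta)$ bits. The same holds for the directory and the tables
described next. By Markov's inequality, an ideal run uses at most $n\log e+Rn^\delta$ bits with
probability $1-o(1)$.

\paragraph{Queries.}
For a given group, level and height, all vertices have the same word lengths and all layers of
check bits have the same size. A directory with $O(\log^3n)$ entries therefore suffices to compute
addresses. Tables of $\tO(n^\eta)$ bits let us compute parities and multiply in the fields
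$\F_{2^d}$, $d\le2w$, in constant time. The hash function supplies $\omega_v^{-1}$ for low vertices
and $\omega_v$ for high ones.

The $c_h$ bits of a check word come from different layers but occupy the same position in their
batches. For each $j\le q$, we store the $j$th bits of the $c_h$ vectors $\sigma$ next to each
other, and we take the $c_h$ relevant bits of the vectors $r$ from one hash value. A check word is
then a sum of at most $q+1$ words. The bits of an unbatched check word or of a root state are also
stored next to each other. Hence a level costs $O(q\log Q)=O((\log\log n)^2)$ time, and a query
visits $O(\log n)$ levels.

In the last level, $O(\log\log n)$ memory words may have to be recovered from carriers. Apart from
reading correction bits, a carrier takes $O(\log\log n)$ time, including a binary search in the
directory. We assign the payload first to the carriers that involve correction bits, in the order of
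those bits. A memory word then needs one contiguous piece of the correction string, which a binary
search finds in $O(\log n)$ time. The total query time is $O(\log n\,(\log\log n)^2)$.

\paragraph{Precision.}
The outer layers and the root states only need ratios of integers. All other probabilities are
computed by sums, products and convolutions of probabilities, and by three kinds of divisions.
\begin{itemize}
\item In an inner layer we divide by $W_0+W_1=2W$. The ideal probability of the check bits fixed so
far is $W/p_k$ times their uniform probability. So $\Pr[W<\zeta]\le\zeta/p_k$ for every $\zeta>0$.
\item In a batch we divide by the probability, given $Y$, of the values taken by $r$ and a prefix of
$\sigma$. There are at most $2^{Q+q}$ possible values, so the divisor is below $\zeta$ with probability
at most $2^{Q+q}\zeta$.
\item In \Sample{} we divide by the probability of the value taken by a prefix of $U$. It is below
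$\zeta$ with probability at most $2^\ell\zeta$.
\end{itemize}
With probability $1-o(1)$, all divisors are thus at least $\zeta=2^{-3Q}$. Given the bits drawn so far,
each probability results from $O(\log n)$ nested stages: one per height, one for batching and one per
depth of the recursion. Each stage amplifies absolute errors by at most $2^{O(Q)}$. Fixed-point numbers
with $O(Q\log n)$ bits therefore keep all errors below $2^{-Q}$, and an arithmetic operation takes time
$\tO(1)$.

\paragraph{From the ideal run to the real one.}
A run has $\tO(n)$ buckets, batches and random decisions. Each of them deviates from the ideal run with
probability $O(n^{-3})$, and the initial hash values collide with probability $O(1/n)$. So a real and an
ideal run can be coupled to agree with probability $1-o(1)$. By Proposition~\ref{prop:tree}(iv), and since
a batch is handled by enumerating $2^q=\tO(1)$ vectors, an ideal run takes expected time
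\[
  nL\cdot n^{o(1)}=n^{2+2\eta+o(1)}/R^2=o(n^{2+\delta}/R^2).
\]

We abort a real run after $n^{2+\delta}/R^2$ steps. We accept it if it has finished, uses at most
$n\log e+Rn^\delta$ bits and is a bijection on the keys, which we verify by querying them. This happens
with probability $1-o(1)$. Otherwise we start again with fresh hash functions. The number of the accepted
attempt is stored. It takes $O(\log n)$ bits, both in expectation and with probability at least
$1-2^{-n}$. \qed

\end{document}
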